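\documentclass[fleqn,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lts}[1]{\mathcal{T}(#1)}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}^{\Delta}_{\mathrm{b}}}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\out}{\mathit{out}}
\newcommand{\str}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Reactive Turing Machines and Branching up to Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
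\maketitle

\begin{abstract}
Baeten, Luttik and van Tilburg proved that reactive Turing machines (RTMs)
execute, modulo divergence-preserving branching bisimilarity, all computable
transition systems of bounded branching degree. For transition systems
without infinite internal computations we replace both hypotheses by
conditions that are necessary and sufficient: the branching degree is bounded
\emph{up to bisimilarity}, the finite projections are computable up to
bisimilarity, and the number of behaviours at each depth is recursively
bounded. We show that branching degree $B\geq 2$ up to bisimilarity can then be
realised by an RTM of branching degree $2^{B-1}$, and that this is optimal for
every $B$. For arbitrary computable transition systems a bound up to strong
bisimilarity suffices. Finally, we show that a bound up to
divergence-preserving branching bisimilarity, which Luttik and Yang proved
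necessary in the absence of divergence, does not suffice in general: it does
for degree $1$, but there is a computable transition system of degree $2$,
without divergence, that no RTM executes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Reactive Turing machines (RTMs) were introduced by Baeten, Luttik and van
Tilburg~\cite{BLT13} to model computing systems that interact with their
environment and need not halt. Each step of an RTM is labelled with an
observable action or with the internal action $\tau$, so a machine determines
a transition system. A transition system is \emph{executable} if it is
equivalent to that of some RTM. In this paper, equivalence means
divergence-preserving branching bisimilarity~\cite{GW96,GLT09}, unless we say
otherwise.

Two general criteria for executability are known. The main theorem
of~\cite{BLT13} gives a sufficient one: the transition system is computable
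and the number of transitions leaving a state is bounded. Luttik and
Yang~\cite{LY15,LY21} gave a necessary one: if an executable transition system
has no divergence, then the number of transitions leaving an
\emph{equivalence class} of states is bounded. Their argument bounds this
number for the non-divergent classes of any executable transition system. We
call the least such bound the \emph{essential degree}.

The first criterion concerns the way a behaviour is presented, and the second
concerns the behaviour itself. Passing to the quotient does not close the gap,
because bisimilarity of computable transition systems is undecidable
(see~\cite{Pon96}). A machine that faces a long list of transitions cannot tell
which of them are redundant, and it cannot postpone its choice indefinitely
without introducing a divergence. The statement that would close the gap is
\begin{equation}\label{eq:star}
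  \text{a computable transition system is executable iff its essential degree is finite.}
  \tag{$*$}
\end{equation}
We prove \eqref{eq:star}, with the optimal bound on the branching degree of
the machine, for transition systems in which every state has finitely many
$\tau$-derivatives, and we refute it in general. For transition systems without
infinite $\tau$-paths we also dispense with the computability hypothesis and
obtain a complete characterisation of executability.

In Sect.~\ref{sec:prelim} we recall the definitions and the two known criteria.

In Sect.~\ref{sec:exec} we call a transition system \emph{approximable} if its
finite projections can be computed up to equivalence and its number of
equivalence classes at each depth is recursively bounded. This property depends
only on the behaviour. Our main result, Theorem~\ref{thm:main}, is that an
approximable transition system of essential degree at most $B$, where $B\geq2$,
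is executed by an RTM of branching degree at most $2^{B-1}$. It follows that a
transition system without infinite $\tau$-paths is executable if, and only if,
it is approximable and its essential degree is finite. It also follows that in
the theorem of~\cite{BLT13} the transitions of a state need only be counted up
to strong bisimilarity, with no further hypothesis.

In Sect.~\ref{sec:opt} we prove that $2^{B-1}$ cannot be lowered for any $B$,
even for computable transition systems without $\tau$-transitions.

In Sect.~\ref{sec:inf} we turn to infinite $\tau$-paths. We construct a
computable transition system that has no divergence, has branching degree $2$
up to equivalence, and is not executable. So \eqref{eq:star} fails in general,
and so does the converse of the theorem of Luttik and Yang. We also show that
no such example has degree $1$. In Sect.~\ref{sec:concl} we discuss related
work and what remains open.

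\section{Machines and Behaviours}\label{sec:prelim}

We fix a finite set $\Act$ of \emph{observable actions} and a symbol
$\tau\notin\Act$, and let $\alpha$ range over $\Act\cup\{\tau\}$. In examples
and negative results we assume that $\Act$ contains two distinct actions $a$
and $b$.

A \emph{transition system} $T$ has a set of states, an initial state, a set of
final states, and transitions $s\step{\alpha}t$. States that are not reachable
from the initial state are disregarded. The \emph{trace} of a path is the
sequence of its observable actions. We write $s\to^{*}t$ if there is a
$\tau$-path from $s$ to $t$, and $s\to^{+}t$ if there is a non-empty one. We
put $\out(s)=\{(\alpha,t)\mid s\step{\alpha}t\}$; the \emph{branching degree}
of $T$ is the supremum of the numbers $|\out(s)|$.

\begin{definition}
A transition system is \emph{computable} if its states are coded by natural
numbers and some algorithm, given a state $s$, returns the finite set $\out(s)$
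and tells whether $s$ is final. It is \emph{convergent} if it has no infinite
$\tau$-path. It is \emph{$\tau$-finite} if $\{t\mid s\to^{*}t\}$ is finite for
every state $s$.
\end{definition}

By K\"onig's lemma, a convergent computable transition system is
$\tau$-finite. A $\tau$-finite transition system may have $\tau$-cycles.

An \emph{RTM} $\M$ is a non-deterministic Turing machine with one tape and a
set of final control states, each of whose finitely many rules is labelled with
an element of $\Act\cup\{\tau\}$. The states of its transition system
$\lts{\M}$ are the configurations reachable from the initial control state with
a blank tape. An application of a rule labelled $\alpha$ is an
$\alpha$-transition, and a configuration is final if its control state is. The
transition system $\lts{\M}$ is computable, uniformly in $\M$. Its branching
degree, which we call the \emph{branching degree of $\M$}, is at most the number
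of rules of $\M$.

\paragraph{Behavioural equivalence}
States of different transition systems are compared in their disjoint union.

\begin{definition}\label{def:bis}
A symmetric relation $\mathcal{R}$ on states is a \emph{divergence-preserving
branching bisimulation} if $s\R t$ implies the following.
\begin{enumerate}
\item If $s\step{\alpha}s'$, then there are $t'',t'$ such that $t\to^{*}t''$,
  $s\R t''$, $s'\R t'$, and either $t''\step{\alpha}t'$, or $\alpha=\tau$ and
  $t''=t'$.
\item If $s$ is final, then $t\to^{*}t'$ for some final $t'$ with $s\R t'$.
\item If $s=s_0\step{\tau}s_1\step{\tau}\cdots$ is an infinite path and
  $s_i\R t$ for all $i$, then there are $t'$ and $i$ with $t\to^{+}t'$ and
  $s_i\R t'$.
\end{enumerate}
States $s$ and $t$ are \emph{equivalent}, $s\bis t$, if such a relation relates
them. Transition systems are equivalent if their initial states are, and $T$ is
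\emph{executable} if $T\bis\lts{\M}$ for some RTM $\M$.
\end{definition}

On transition systems without $\tau$-transitions, $\bis$ is strong
bisimilarity. We shall use the main theorem of~\cite{BLT13} in the following
form.

\begin{theorem}[{\cite[Sect.~3.2]{BLT13}}]\label{thm:BLT}
If $T$ is computable and has branching degree at most $B$, where $B\geq1$, then
$T\bis\lts{\M}$ for some RTM $\M$ of branching degree at most $B$.
\end{theorem}

The bound on the degree of $\M$ is not part of the statement in~\cite{BLT13},
but it can be read off from the construction. The simulator is deterministic
except in its selection states, and these have one transition for each
transition of the simulated state.

\paragraph{Behaviours}
A transition $s\step{\tau}t$ is \emph{inert} if $s\bis t$, and a
\emph{divergence} is an infinite path of inert transitions. We use the
following results of~\cite{GLT09}, which cover final states if finality is
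encoded by a fresh action. The relation $\bis$ is an equivalence and satisfies
the conditions of Definition~\ref{def:bis}. A $\tau$-path between equivalent
states consists of inert transitions. If $s\bis t$ and a divergence starts in
$s$, then one starts in $t$.

The \emph{behaviour} $[s]$ of a state $s$ is its equivalence class, taken across
all transition systems under consideration. The behaviours of $T$ are those of
its states. We write $x\step{\alpha}y$ if there is a non-inert transition
$s\step{\alpha}t$ with $[s]=x$ and $[t]=y$. A behaviour is \emph{final} if it
contains a final state, and \emph{divergent} if divergences start in its states.
We refer to these two properties as \emph{marks}. The results just quoted give
the following.

\begin{fact}\label{fact:beh}
If $[s]\step{\alpha}y$, then $s$ has an inert path followed by an
$\alpha$-transition into $y$. If $[s]$ is final, then $s$ has an inert path to a
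final state. The $\tau$-transitions between behaviours form no cycles.
\end{fact}

Thus the paths from $[s]$ are exactly the images of the paths from $s$, with
the inert transitions left out. In particular, equivalent transition systems
have the same behaviours, and whether $s$ has an infinite $\tau$-path depends
only on $[s]$. If $s$ has no inert transition, then the transitions of $[s]$ are
exactly the images of those of $s$.

\begin{definition}
The \emph{degree up to $\bis$} of $T$ is the supremum, over all behaviours $x$
of $T$, of the number of transitions of $x$ (see~\cite{LY15}). The
\emph{essential degree} of $T$ is the same supremum taken over the non-divergent
behaviours of $T$.
\end{definition}

The next proposition is due to Luttik and Yang~\cite[Lemma~3 and
Theorem~2]{LY15}, who state it for transition systems without divergence.

\begin{proposition}\label{prop:LY}
If $T\bis\lts{\M}$, then the essential degree of $T$ is at most the branching
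degree of $\M$.
\end{proposition}
\begin{proof}
Every non-divergent behaviour of $T$ contains a state of $\lts{\M}$ without
inert transitions.
\end{proof}

We shall identify behaviours by means of the following lemma. Given a map
$\Phi$ on states, a transition $u\step{\tau}u'$ is called \emph{$\Phi$-neutral}
if $\Phi(u)=\Phi(u')$. Observable transitions are never neutral.

\begin{lemma}\label{lem:map}
Let $\Phi$ assign a behaviour to each state of a transition system $U$, and
suppose that for every state $u$:
\begin{enumerate}
\item[(i)] if $u\step{\alpha}u'$ is not neutral, then
  $\Phi(u)\step{\alpha}\Phi(u')$, and if $u$ is final, then so is $\Phi(u)$;
\item[(ii)] if $\Phi(u)\step{\alpha}y$, then $u$ has a neutral path followed by
  an $\alpha$-transition to some $u'$ with $\Phi(u')=y$, and if $\Phi(u)$ is
  final, then $u$ has a neutral path to a final state;
\item[(iii)] $\Phi(u)$ is divergent iff $u$ has an infinite neutral path.
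\end{enumerate}
Then $[u]=\Phi(u)$ for every $u$.
\end{lemma}
\begin{proof}
Represent the behaviours $\Phi(u)$ in transition systems disjoint from $U$, and
relate $u$, in both directions, to all their states $s$ with $[s]=\Phi(u)$.
Neutral transitions of $u$ and inert transitions of $s$ are matched by standing
still. The other transitions and the finality of $u$ are matched by (i) and
Fact~\ref{fact:beh}, and those of $s$ by (ii). The third condition of
Definition~\ref{def:bis} follows from (iii).
\end{proof}

Let $Q(x)$ be the transition system that consists of the behaviours reachable
from $x$, with a $\tau$-loop added to every divergent one. By
Lemma~\ref{lem:map}, each state $y$ of $Q(x)$ has behaviour $y$.

\section{Executability of Approximable Transition Systems}\label{sec:exec}

In Sect.~\ref{sec:approx} we define approximability and show that it is
necessary for the executability of a convergent transition system. In
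Sect.~\ref{sec:frames} we prove a lemma about finite graphs, which allows a
simulator to fix its next few transitions while it has only partial knowledge
of the behaviour to be simulated. In Sect.~\ref{sec:sim} we construct the
simulator.

\subsection{Approximable Transition Systems}\label{sec:approx}

We use the projection operators of process algebra~\cite{BK84,BBK87}, which cut
off a behaviour after a given number of observable actions. For a state $s$ and
$k\in\N$ define a state $(s,k)$ as follows. The state $(s,0)$ is not final and
has no transitions. The state $(s,k+1)$ is final iff $s$ is, and its transitions
are
\begin{equation*}
 (s,k+1)\step{\tau}(t,k+1)\ \text{ if }s\step{\tau}t\enskip,\qquad
 (s,k+1)\step{\alpha}(t,k)\ \text{ if }s\step{\alpha}t\text{ and }\alpha\neq\tau\enskip.
\end{equation*}
The pairs $((s,k),(t,k))$ with $s\bis t$ satisfy the conditions of
Definition~\ref{def:bis}, so we may define $\pi_k[s]=[(s,k)]$. For $j\leq k$ we
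have $\pi_j\pi_k x=\pi_j x$.

A behaviour is \emph{finite} if it is that of a state in a finite transition
system, and algorithms represent it by such a state. Since $\bis$ is decidable
on finite transition systems, equality of finite behaviours is decidable, and
their transitions, marks and projections are computable.

\begin{definition}\label{def:approx}
Let $x_0$ be the behaviour of the initial state of $T$. The \emph{depth} of a
behaviour $x$ of $T$ is the least number of observable transitions on a path
from $x_0$ to $x$. We call $T$ \emph{approximable} if
\begin{enumerate}
\item[(A1)] the behaviours $\pi_k x_0$ are finite and can be computed from $k$; and
\item[(A2)] there is a recursive function $f$ such that, for every $d$, at most
  $f(d)$ behaviours of $T$ have depth at most $d$.
\end{enumerate}
\end{definition}

Approximability is invariant under $\bis$. It does not require $T$ to be
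computable, or even finitely branching.

\begin{proposition}\label{prop:approx}
Every computable $\tau$-finite transition system is approximable, and so is
every convergent executable transition system.
\end{proposition}
\begin{proof}
If $T$ is computable and $\tau$-finite, then only finitely many states are
reachable with at most $k$ observable transitions, and exhaustive search finds
them all and terminates. This gives (A1) and (A2). If $T$ is convergent and
$T\bis\lts{\M}$, then $\lts{\M}$ is convergent too. So $\lts{\M}$ is computable
and $\tau$-finite, and the first claim applies.
\end{proof}

Our examples are assembled from two parts. For $w\in\{a,b\}^{\omega}$, with
letters $w(0),w(1),\dots$, the \emph{stream} $\str{w}=\str{w,0}$ has the
transitions $\str{w,k}\step{w(k)}\str{w,k+1}$. A transition system with a
\emph{spine} has initial state $r_0$ and states $r_e$ and $q_e$ ($e\in\N$),
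where the transitions of $r_e$ are
\begin{equation*}
  r_e\step{b}r_{e+1}\qquad\text{and}\qquad r_e\step{a}q_e\enskip.
\end{equation*}
States are not final unless we say so.

\begin{example}
Neither of (A1) and (A2) implies the other, even for convergent transition
systems of branching degree $2$. Let $K_e\leq\infty$ be the running time of the
$e$th Turing machine on a blank tape. First let $q_e$ have no transitions and be
final iff $K_e<\infty$, as in~\cite[Example~3.6]{BLT13}. Then (A2) holds and
(A1) fails.

Next, if $K_e=\infty$, let $q_e$ have the single transition
$q_e\step{a}\str{b^\omega}$. Otherwise let
\begin{equation*}
 q_e=s_0\step{\tau}\cdots\step{\tau}s_{K_e}\qquad\text{and}\qquad
 s_i\step{a}\str{b^{K_e+i}ab^\omega}\quad(0\leq i\leq K_e)\enskip.
\end{equation*}
If $K_e>k$, then $\pi_k[q_e]$ is the same as when $K_e=\infty$, so (A1) holds.
The $s_i$ are pairwise inequivalent, so a function $f$ as in (A2) would satisfy
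$f(e+1)>K_e$ whenever $K_e<\infty$. No recursive function does.
\end{example}

\subsection{Amalgamation of Frames}\label{sec:frames}

Projections leave two things uncertain. Transitions that look the same in one
projection may differ in the next. Also, a $\tau$-transition that looks inert
may turn out not to be: in process notation, the $\tau$ in
$a.P+\tau.(a.P'+b.P'')$ is inert iff $P\bis P'$. A simulator has to choose its
transitions in a way that remains correct after any sequence of such
discoveries. We formulate this as a problem about finite graphs.

\begin{definition}
A \emph{frame} is a finite acyclic graph with transitions labelled in
$\Act\cup\{\tau\}$ and a root from which all nodes are reachable. Its nodes are
divided into \emph{inner nodes}, which include the root and may carry the marks
final and divergent, and \emph{exits}, which have no marks and no outgoing
transitions. The $\tau$-transitions end in inner nodes, and the observable
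transitions end in exits. A frame is \emph{$B$-bounded} if each of its
non-divergent nodes has at most $B$ outgoing transitions.

Let $\rho\colon F'\to F$ be a map between frames that preserves the root, inner
nodes and exits. An inner node of $F'$ is \emph{$\rho$-bottom} if it has no
$\rho$-neutral transition. We call $\rho$ a \emph{reduction} if, for every inner
node $x$ of $F'$:
\begin{enumerate}
\item[(R1)] every mark of $x$ is a mark of $\rho(x)$, and if $x\step{\alpha}y$
  is not $\rho$-neutral, then $\rho(x)\step{\alpha}\rho(y)$;
\item[(R2)] if $x$ is $\rho$-bottom, then every mark of $\rho(x)$ is a mark of
  $x$, and for every transition $\rho(x)\step{\alpha}z$ there is a transition
  $x\step{\alpha}y$ with $\rho(y)=z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
A reduction $\rho\colon F'\to F$ is surjective, and if it is injective, then it
is an isomorphism. If $F'$ is $B$-bounded, then so is $F$.
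\end{lemma}
\begin{proof}
Every inner node of $F'$ has a neutral path to a bottom node. Hence, by (R2),
the image of $\rho$ is closed under transitions, and it contains the root. If
$\rho$ is injective, then all inner nodes are bottom, and (R1) and (R2) say that
$\rho$ is an isomorphism. Finally, a non-divergent inner node of $F$ has a
bottom preimage, which is non-divergent by (R1) and has at least as many
transitions by (R2).
\end{proof}

The possible sequences of discoveries will form a finite rooted tree $H$. We
write $h^-$ for the parent of $h\in H$, and $g\leq h$ if $g$ is $h$ or an
ancestor of $h$. Given sets $O_h$ ($h\in H$) and maps $O_h\to O_{h^-}$, a family
$(o_h)_{h\in H}$ with $o_h\in O_h$ is \emph{compatible} if $o_h$ is mapped to
$o_{h^-}$ for every $h$ other than the root.

\begin{lemma}\label{lem:cover}
If the maps $O_h\to O_{h^-}$ are surjective and $|O_h|\leq B$ for all $h$, then
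there is a list of at most $2^{B-1}$ compatible families in which every element
of every $O_h$ occurs.
\end{lemma}
\begin{proof}
Let $n_h=|O_h|$, and let $g$ be the root. Take a list with
$n_g2^{B-n_g}\leq 2^{B-1}$ entries. Starting at the root, we assign to each
entry an element of each $O_h$, such that every element of $O_h$ is assigned to
at least $2^{B-n_h}$ entries. This is clearly possible at $g$. Suppose it has
been done at $h^-$, and let $c=n_h-n_{h^-}$. By surjectivity, an element $o$ of
$O_{h^-}$ has at least one and at most $c+1\leq 2^c$ preimages. It is assigned
to at least $2^c\cdot2^{B-n_h}$ entries, so we can divide these entries among its
preimages as required.
\end{proof}

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $B\geq2$. From a finite rooted tree $H$, $B$-bounded frames $F_h$
($h\in H$) and reductions $\rho_h\colon F_h\to F_{h^-}$ one can compute a
$2^{B-1}$-bounded frame $G$ and reductions $\varphi_h\colon G\to F_h$ such that
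$\rho_h\circ\varphi_h=\varphi_{h^-}$.
\end{lemma}
\begin{proof}
A \emph{thread} is a compatible family $x=(x_h)_{h\in H}$ of nodes. Its
components are either all inner nodes or all exits, and we call the thread inner
or an exit accordingly. Put $\varphi_h(x)=x_h$. We shall give every inner thread
$x$ marks and transitions $x\step{\alpha}y$, where $y\neq x$ and, for all $h$,
\begin{equation}\label{eq:move}
  x_h\step{\alpha}y_h\enskip,\qquad\text{or}\qquad\alpha=\tau\text{ and }y_h=x_h\enskip.
\end{equation}
The resulting graph is acyclic because the $F_h$ are. We let $G$ be the part
reachable from the thread of roots.

Fix an inner thread $x$. Call $h\in H$ \emph{critical} if $h$ is not the root
and $x_h$ is not $\rho_h$-bottom. If $h$ is neither the root nor critical, then
$x_h$ and $x_{h^-}$ have the same marks, and
$(\alpha,z)\mapsto(\alpha,\rho_h(z))$ is a surjection
$\out(x_h)\to\out(x_{h^-})$.

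Suppose that $g\in H$ and that no $h>g$ is critical. By Lemma~\ref{lem:cover},
applied to the subtree at $g$, there is a set $Y_g$ of compatible families
$(\alpha,y_h)_{h\geq g}$ in which every element of every $\out(x_h)$ with
$h\geq g$ occurs. If $x_g$ is not divergent, then none of these $x_h$ is, so we
can take $|Y_g|\leq2^{B-1}$. If $g$ itself is critical, then $Y_g$ contains a
family with $\alpha=\tau$ and $\rho_g(y_g)=x_{g^-}$. We call such a family
\emph{local}. We now distinguish two cases.

\emph{Case 1: any two critical elements of $H$ are comparable.}
Let $g$ be the greatest critical element, or the root if there is none. We
extend each family in $Y_g$ to a thread $y$ satisfying \eqref{eq:move}. For
$h<g$ we obtain $y_h$ by applying the reductions to $y_g$, and \eqref{eq:move}
holds by (R1). The $h$ incomparable with $g$ are not critical, and we treat them
with parents before children. If $\alpha=\tau$ and $y_{h^-}=x_{h^-}$, put
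$y_h=x_h$. Otherwise $x_{h^-}\step{\alpha}y_{h^-}$, and (R2) provides $y_h$ with
$x_h\step{\alpha}y_h$ and $\rho_h(y_h)=y_{h^-}$.

Give $x$ the transitions $x\step{\alpha}y$ so obtained, and the marks of $x_g$.
If $x$ is not divergent, it has at most $2^{B-1}$ transitions. The marks of
$x_g$ are marks of $x_h$ for $h<g$ by (R1), and then for all remaining $h$,
because these are not critical. Together with \eqref{eq:move} this shows that
every $\varphi_h$ satisfies (R1) at $x$. For $h\geq g$, (R2) holds at $x$ by the
choice of $Y_g$ and because $x_h$ has the same marks as $x_g$. If $h\not\geq g$,
then $g$ is not the root, so it is critical. The extension $y$ of a local family
has $y_h=x_h$. Hence $x$ is not $\varphi_h$-bottom, and (R2) holds vacuously.

\emph{Case 2: there are two incomparable critical elements.}
Then there are two incomparable maximal critical elements $g_1$ and $g_2$. For
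$i=1,2$, take a local family in $Y_{g_i}$ and extend it to a thread by putting
$y_h=x_h$ for $h\not\geq g_i$. Give $x$ the $\tau$-transitions to these two
threads, and no marks; note that $2\leq 2^{B-1}$. Then \eqref{eq:move} holds, and
hence (R1). No $h$ satisfies both $h\geq g_1$ and $h\geq g_2$. So for every $h$
one of the two transitions is $\varphi_h$-neutral, and (R2) holds vacuously.
\end{proof}

\subsection{Simulation of Approximable Transition Systems}\label{sec:sim}

Let $T$ be an approximable transition system of essential degree at most $B$,
where $B\geq2$, and let $x_0$ and $f$ be as in Definition~\ref{def:approx}. We
construct a computable transition system $U\bis T$ of branching degree at most
$2^{B-1}$.

\paragraph{The frame of a behaviour}
Call a behaviour $x$ \emph{locally finite} if there are finitely many $y$ with
$x\to^{*}y$ and each of them has finitely many transitions. The frame $F(x)$
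has these $y$ as inner nodes, with their marks and transitions, and has root
$x$. Its exits are separate copies of the behaviours that are targets of their
observable transitions. By (A2), every behaviour $x$ of $T$ is locally finite.
Its frame is $B$-bounded, and it has at most $2f(d+1)$ nodes if $x$ has depth
at most $d$.

For a node $y$ of $F(x)$, let $p_k(y)$ be the inner node $\pi_{k+1}y$ if $y$ is
inner, and the exit $\pi_k y$ if $y$ is an exit.

\begin{lemma}\label{lem:proj}
If $x$ is locally finite, then so is $\pi_{k+1}x$, and $p_k$ is a reduction from
$F(x)$ to $F(\pi_{k+1}x)$.
\end{lemma}
\begin{proof}
We compute projections in $Q(x)$. For an inner node $y$, the state $(y,k+1)$ has
one transition for each transition of $y$, and in addition a loop if $y$ is
divergent. It is final iff $y$ is. Since the paths from $\pi_{k+1}x$ are the
images of those from $(x,k+1)$, the behaviour $\pi_{k+1}x$ is locally finite,
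$p_k$ maps into its frame, and (R1) holds. If $y$ is $p_k$-bottom, then
$(y,k+1)$ has no inert transition apart from the possible loop. So its behaviour
is divergent only if the loop is present, and the rest of (R2) follows from
Fact~\ref{fact:beh}.
\end{proof}

We write $F^k(x)=F(\pi_{k+1}x)$. Applied to $\pi_{k+2}x$, the lemma gives a
reduction $\sigma_k\colon F^{k+1}(x)\to F^k(x)$, and
$\sigma_k\circ p_{k+1}=p_k$. The next lemma is a version of the approximation
induction principle~\cite{BBK87,Gla87}.

\begin{lemma}\label{lem:aip}
Behaviours $y$ and $z$ of $T$ with $\pi_ky=\pi_kz$ for all $k$ are equal.
Consequently, for every behaviour $x$ of $T$, the reduction
$p_k\colon F(x)\to F^k(x)$ is an isomorphism for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Write $y\sim z$ if $\pi_ky=\pi_kz$ for all $k$. On a finite set of behaviours,
$\sim$ coincides with equality of the $k$th projections for all sufficiently
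large $k$. Let $y\sim z$, and choose $k$ this large for the nodes of $F(y)$ and
$F(z)$. Both frames reduce to $F^k(y)=F^k(z)$. Follow a neutral path from $z$ to
a bottom node $z''$; then $y\sim z''$. By (R1) for $F(y)$ and (R2) for $F(z)$,
the node $z''$ has all the marks of $y$. For the same reason, if
$y\step{\alpha}y'$, then either $\alpha=\tau$ and $y'\sim y$, or
$z''\step{\alpha}z'$ for some $z'\sim y'$.

So $\sim$ satisfies the first two conditions of Definition~\ref{def:bis} on
$Q(x_0)$. For the third, an infinite $\tau$-path in $Q(x_0)$ whose states are
all related to $z$ ends in the loop at some divergent $y\sim z$. The
corresponding $z''$ is divergent, so $z\to^{+}z''$ in $Q(x_0)$. Hence $y\sim z$
implies $y=z$. It follows that $p_k$ is injective for large $k$, and
Lemma~\ref{lem:red} applies.
\end{proof}

\paragraph{Descriptions}
A \emph{description} of a behaviour $x$ of $T$ consists of a program that
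computes the finite behaviour $\pi_kx$ from $k$, and an upper bound on the depth
of $x$. By (A1), $x_0$ has a description. By Lemma~\ref{lem:aip}, a description
determines its behaviour. In general we cannot compute $F(x)$ from a
description of $x$, but we can compute a frame that reduces to it.

\begin{lemma}\label{lem:step}
From a description $\delta$ of a behaviour $x$ of $T$ one can compute a
$2^{B-1}$-bounded frame $G_\delta$ and, for each exit $v$ of $G_\delta$, a
description $\delta_v$, with the following property. There is a reduction
$\psi_\delta\colon G_\delta\to F(x)$ such that $\delta_v$ describes
$\psi_\delta(v)$ for every exit $v$.
\end{lemma}
\begin{proof}
Let $d$ be the depth bound in $\delta$, and let $N=2f(d+1)$. The frames $F^k(x)$
and the reductions $\sigma_k$ can be computed from $\delta$ and $k$. By
Lemmas~\ref{lem:red} and~\ref{lem:proj}, every $F^k(x)$ is $B$-bounded and has
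at most $N$ nodes.

Call a frame \emph{numbered} if its nodes are $1,\dots,m$ for some $m\leq N$.
Fix a numbered frame $E_0$ and an isomorphism $\iota_0\colon E_0\to F^0(x)$. Let
$H$ be the set of all sequences
\begin{equation*}
  h=(E_0\leftarrow E_1\leftarrow\cdots\leftarrow E_n)\qquad(n\geq0)
\end{equation*}
of reductions between numbered $B$-bounded frames of strictly increasing size
that start with this $E_0$. Under the prefix order $H$ is a finite tree, and we
can compute it. Let $F_h$ be the last frame of $h$ and $\rho_h$ its last
reduction. Lemma~\ref{lem:amalg} yields a frame $G_\delta$ and reductions
$\varphi_h$.

By recursion on $k$ we compute $h_k\in H$ and an isomorphism
$\iota_k\colon F_{h_k}\to F^k(x)$, starting with the root $h_0$ and $\iota_0$.
If $\sigma_k$ is an isomorphism, put $h_{k+1}=h_k$ and
$\iota_{k+1}=\sigma_k^{-1}\circ\iota_k$. Otherwise $F^{k+1}(x)$ is strictly
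larger than $F^k(x)$. Choose an isomorphism $\iota_{k+1}$ from a numbered frame
to $F^{k+1}(x)$, and obtain $h_{k+1}$ by extending $h_k$ with the reduction
$\iota_k^{-1}\circ\sigma_k\circ\iota_{k+1}$. In both cases the reductions
\begin{equation*}
 \psi_k=\iota_k\circ\varphi_{h_k}\colon G_\delta\to F^k(x)
 \qquad\text{satisfy}\qquad\sigma_k\circ\psi_{k+1}=\psi_k\enskip.
\end{equation*}
By Lemma~\ref{lem:aip}, $p_k^{-1}\circ\psi_k$ is a reduction from $G_\delta$ to
$F(x)$ for large $k$. Since $\sigma_k\circ p_{k+1}=p_k$, it does not depend on
$k$. Calling it $\psi_\delta$, we have $p_k\circ\psi_\delta=\psi_k$ for all $k$.

For an exit $v$, this says that $\pi_k(\psi_\delta(v))=\psi_k(v)$, and the
right-hand side is computed from $\delta$, $v$ and $k$ by the procedure just
given. Let $\delta_v$ consist of this procedure, with $\delta$ and $v$ fixed,
and the depth bound $d+1$.
\end{proof}

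The map $\psi_\delta$ is not claimed to be computable from $\delta$. It is used
only in the proof of correctness.

\paragraph{Simulator}
We obtain $U$ by connecting the frames $G_\delta$ at their exits. The
transitions of a divergent node are spread over a $\tau$-cycle, a device that
goes back to~\cite{BBK87,Phi93}. The states of $U$ are triples $(\delta,u,i)$,
where $\delta$ is a description and $u$ is an inner node of $G_\delta$. For a
node $v$ of $G_\delta$, let $\mathit{next}(\delta,v)$ be $(\delta,v,0)$ if $v$
is inner, and $(\delta_v,r,0)$, with $r$ the root of $G_{\delta_v}$, if $v$ is an
exit. Let $u$ have the transitions $u\step{\alpha_j}v_j$ ($1\leq j\leq n$).
\begin{enumerate}
\item If $u$ is not divergent, it gives one state $(\delta,u,0)$, with the
  transitions $(\delta,u,0)\step{\alpha_j}\mathit{next}(\delta,v_j)$ for
  $1\leq j\leq n$.
\item If $u$ is divergent, it gives the states
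  $(\delta,u,0),\dots,(\delta,u,n)$, joined in a $\tau$-cycle, and the
  transitions $(\delta,u,j)\step{\alpha_j}\mathit{next}(\delta,v_j)$ for
  $1\leq j\leq n$.
\end{enumerate}
A state $(\delta,u,i)$ is final iff $u$ is. The initial state is
$(\delta_0,r,0)$, where $\delta_0$ describes $x_0$ and $r$ is the root of
$G_{\delta_0}$.

\begin{theorem}\label{thm:main}
Let $B\geq2$. For every approximable transition system $T$ of essential degree
at most $B$ there exists an RTM $\M$ of branching degree at most $2^{B-1}$ such
that $T\bis\lts{\M}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:step}, $U$ is computable and has branching degree at most
$2^{B-1}$. In view of Theorem~\ref{thm:BLT} it suffices to show $U\bis T$. We
apply Lemma~\ref{lem:map} to $\Phi(\delta,u,i)=\psi_\delta(u)$. Reductions
preserve roots, so the initial state is mapped to $x_0$, and
$\Phi(\mathit{next}(\delta,v))=\psi_\delta(v)$ for every node $v$, including the
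exits. The transitions of the added cycles are neutral.

Condition (i) is (R1) for $\psi_\delta$. From $(\delta,u,i)$ there are neutral
paths to all the states $(\delta,u',j)$ for some $\psi_\delta$-bottom node $u'$.
Condition (ii) follows from (R2) at $u'$. Moreover, if $\psi_\delta(u)$ is
divergent, then so is $u'$, and its cycle provides an infinite neutral path.
Conversely, an infinite neutral path from $(\delta,u,i)$ does not leave the
states built from the acyclic frame $G_\delta$. It therefore ends in the cycle
of a divergent node $u'$ with $\psi_\delta(u')=\psi_\delta(u)$, and this
behaviour is divergent by (R1). So (iii) holds as well.
\end{proof}

With Propositions~\ref{prop:LY} and~\ref{prop:approx} we obtain two
characterisations. The first makes no computability assumption on the given
transition system, and the second is \eqref{eq:star} for $\tau$-finite
transition systems.

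\begin{corollary}\label{cor:conv}
A convergent transition system is executable if, and only if, it is
approximable and its degree up to $\bis$ is finite.
\end{corollary}

\begin{corollary}\label{cor:taufin}
A computable $\tau$-finite transition system is executable if, and only if, its
essential degree is finite.
\end{corollary}

The next corollary weakens the hypothesis of Theorem~\ref{thm:BLT} with no
restriction on $\tau$-paths.

\begin{corollary}\label{cor:strong}
Let $B\geq2$, and let $T$ be a computable transition system in which every state
has at most $B$ transitions when strongly bisimilar targets are identified. Then
$T$ is strongly bisimilar to a computable transition system of branching degree
at most $2^{B-1}$. In particular, $T$ is executable.
\end{corollary}
\begin{proof}
Obtain $T'$ from $T$ by renaming $\tau$ to a fresh observable action. Then $T'$
is approximable and has degree at most $B$ up to $\bis$. By
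Theorem~\ref{thm:main} there is a computable $U\bis T'$ of branching degree at
most $2^{B-1}$. Its behaviours are not divergent and have no
$\tau$-transitions. So, by following $\tau$-transitions, we can compute for each
state $u$ an equivalent state $\hat u$ without $\tau$-transitions. Keep only the
states without $\tau$-transitions, and replace the initial state and every
target $u$ by $\hat u$. By Lemma~\ref{lem:map}, the result is equivalent to
$T'$, and hence strongly bisimilar to it. Now undo the renaming. The last claim
follows from Theorem~\ref{thm:BLT}.
\end{proof}

\section{Optimality}\label{sec:opt}

The exponential bound in Theorem~\ref{thm:main} comes from
Lemma~\ref{lem:cover}. We show that a machine cannot do better, by
diagonalising against an effective enumeration $\M_0,\M_1,\dots$ of all RTMs, up
to renaming of control states and tape symbols. We use a transition system with
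a spine, in which the part below $q_e$ defeats $\M_e$. Call a state of
$\lts{\M_e}$ an \emph{entry} if it has no $\tau$-transitions and is reached from
the initial state by a path with trace $b^ea$. Paths in $\lts{\M_e}$ can be
enumerated, so if an entry exists, a search finds one.

\begin{lemma}\label{lem:entry}
Let $T$ have a spine, let $q_e$ have only $a$-transitions, and suppose
$T\bis\lts{\M_e}$. Then an entry exists, and the $a$-successors of any entry have
exactly the behaviours of the successors of $q_e$.
\end{lemma}
\begin{proof}
The only behaviour reached with trace $b^ea$ is $[q_e]$. It is not divergent and
has no $\tau$-transitions, so an entry exists. An entry and $q_e$ are equivalent
states without inert transitions, so their transitions have the same images.
\end{proof}

Fix $B\geq2$, and let $V=\{0,1\}^{B-1}$. For each $e$ we run the following
procedure in steps numbered $0,1,2,\dots$; any of its searches may continue
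forever.
\begin{enumerate}
\item Search for an entry, and let $J$ be the set of its $a$-successors. Let $u$
  be the empty word.
\item Repeat the following $B-1$ times.
  \begin{enumerate}
  \item In a single step, say step $k$, \emph{flag} all $v\in V$ that have the
    prefix $u1$.
  \item For each state in $J$, search for a trace of length $k+1$. Let $J_1$
    consist of the states for which the trace found ends in $a$, and let
    $J_0=J\setminus J_1$.
  \item Choose $c\in\{0,1\}$ with $|J_c|\leq|J|/2$. Replace $J$ by $J_c$ and $u$
    by $uc$.
  \end{enumerate}
\end{enumerate}
Let $w_{e,v}(k)=a$ if $v$ is flagged at step $k$, and $w_{e,v}(k)=b$ otherwise.
The transition system $T_B$ has a spine and the transitions
$q_e\step{a}\str{w_{e,v}}$ for $v\in V$. We code the state $\str{w_{e,v},k}$ by
$(e,v,k)$. Its transition is found by running the procedure up to step $k$, so
$T_B$ is computable.

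\begin{theorem}\label{thm:opt}
For every $B\geq2$, the computable transition system $T_B$ has no
$\tau$-transitions and has degree at most $B$ up to $\bis$, but every RTM $\M$
with $T_B\bis\lts{\M}$ has branching degree at least $2^{B-1}$.
\end{theorem}
\begin{proof}
Fix $e$, and partition $V$ according to the steps at which its elements have
been flagged so far. At the start of a round, all $v$ with prefix $u$ lie in one
class, so the round adds at most one class. Hence there are at most $B$ distinct
words $w_{e,v}$, which proves the bound on the degree.

Suppose that $T_B\bis\lts{\M_e}$ and that $\M_e$ has branching degree less than
$2^{B-1}$. By Lemma~\ref{lem:entry}, an entry is found and its $a$-successors
are equivalent to streams, so all searches succeed. After $B-1$ rounds, $J$ is
empty and $u\in V$. By Lemma~\ref{lem:entry} again, some $a$-successor $Y$ of
the entry is equivalent to $\str{w_{e,u}}$. If the flags of round $i$ are set at
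step $k$, then $w_{e,u}(k)=a$ iff the $i$th bit of $u$ is $1$. So $Y$ remains in
$J$ in every round, a contradiction.
\end{proof}

\section{Infinite Internal Computations}\label{sec:inf}

The simulator of Sect.~\ref{sec:exec} knows in advance how many
$\tau$-transitions may turn out not to be inert. Without such a bound it must
offer some transition after finitely many steps, and the simulated system can
afterwards place that transition behind a longer sequence of non-inert steps.
We use this to refute \eqref{eq:star}. We construct a transition system
$T_\infty$ with a spine and describe the part below $q_e$, omitting the index
$e$. Let $m\geq1$ be a bound on the branching degree of $\M_e$, computed from
its rules.

\paragraph{Observing the machine}
We run a procedure with two phases.
\begin{enumerate}
\item Search for an entry, and let $Y_1,\dots,Y_n$ be its $a$-successors; so
  $n\leq m$. For each $j\leq n$, search for a path from $Y_j$ with trace
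  $b^{j-1}aa$, and let $Z_j$ be its last state. Then idle until the number of
  the current step is positive and exceeds the lengths of all these paths. Call
  this number $K$.
\item For each $j\leq n$, search for a trace of $Z_j$ of length $K+1$. Define
  $v^*\in\{0,1\}^m$ by putting $v^*_j=0$ if $j>n$ or the trace found for $Z_j$
  ends in $a$, and $v^*_j=1$ otherwise. Let $L>K$ be the step at which this is
  completed.
\end{enumerate}
If the first phase is never completed, put $K=L=\infty$; if only the second is
not, put $L=\infty$. In both cases $v^*$ is undefined, and we regard
$v\neq v^*$ as true for all $v$.

\paragraph{The transition system}
Let $w^0=b^\omega$ and $w^1=b^Kab^\omega$, where $w^1=b^\omega$ if $K=\infty$.
For $v\in\{0,1\}^m$, $1\leq j\leq m$ and $0\leq i<K$, let $w_{v,j,i}$ be
$w^{v_j}$, except that for $v=v^*$ the letter at position $L+i$ is changed to
$a$. The transitions below $q_e$ are those of the streams and
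\begin{align*}
 &q_e\step{a}t_{v,1}\enskip,\\
 &t_{v,j}\step{a}s_{v,j,0}\enskip,
   &&t_{v,j}\step{b}t_{v,j+1}&&\text{(the latter if $j<m$),}\\
 &s_{v,j,i}\step{\tau}s_{v,j,i+1}\enskip,
   &&s_{v,j,i}\step{a}\str{w_{v,j,i},0,i}&&\text{if $i<K$,}\\
 &s_{v,j,K}\step{a}\str{w^0}\enskip,
   &&s_{v,j,K}\step{a}\str{w^1}&&\text{if $K<\infty$.}
\end{align*}
The auxiliary states $\str{w,k,l}$, with $k,l\geq0$, serve to avoid divergence
when $K=\infty$. With the convention $\str{w,k,-1}=\str{w,k}$, their transitions
are
\begin{align*}
 &\str{w,k,l}\step{\tau}\str{w,k,l+1}\enskip,\qquad
  \str{w,k,l}\step{b}\str{w,k+1,l-1}&&\text{if $k+l<K$,}\\
 &\str{w,k,l}\step{w(k)}\str{w,k+1}&&\text{if $k+l\geq K$.}
\end{align*}
In the codes of states, words are represented by their indices. A given number
can be compared with $K$ and $L$ by running the procedure up to that step, and
$v^*$ is known from step $L$ on. So $T_\infty$ is computable.

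\begin{fact}\label{fact:collapse}
If $K<\infty$, then there is no infinite $\tau$-path below $q_e$, and
$\str{w,k,l}\bis\str{w,k}$ for all the words $w$ used above.
\end{fact}
\begin{proof}
A $\tau$-transition increases $i$ or $k+l$, and is available only while this
number is below $K$. Since $w(k)=b$ for $k<K$, every state $\str{w,k,l}$ has
exactly one observable transition, which is labelled $w(k)$ and leads to a state
$\str{w,k+1,l'}$ with $l'\geq-1$. So Lemma~\ref{lem:map} applies to
$\Phi(\str{w,k,l})=[\str{w,k}]$.
\end{proof}

\begin{lemma}\label{lem:two}
The transition system $T_\infty$ has no divergence, and its degree up to $\bis$
is $2$.
\end{lemma}
\begin{proof}
Apart from the $q_e$, every state has at most two transitions, and the $r_e$
have two with different labels. So it suffices to show, for each $e$, that there
is no divergence below $q_e$ and that the states $t_{v,1}$ have at most two
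behaviours.

Suppose $K=\infty$. Then all words are $b^\omega$, so the $t_{v,1}$ are all
equivalent. Let $\mu(s)$ be the least number of observable transitions on a path
from $s$ to a state without infinite $\tau$-paths. This number depends only on
$[s]$. We have $\mu(\str{w,k,l})=l+1$ and $\mu(s_{v,j,i})=i+2$. Every
$\tau$-transition below $q_e$ therefore increases $\mu$, and none is inert.

Suppose $K<\infty$. By Fact~\ref{fact:collapse} there is no divergence below
$q_e$. Let $v\neq v^*$ and $i<K$. The $a$-transition of $s_{v,j,i}$ leads to the
behaviour of $\str{w^{v_j}}$, and $s_{v,j,K}$ has such a transition too. So
$s_{v,j,i}\bis s_{v,j,K}$ by Lemma~\ref{lem:map}. The behaviour of $s_{v,j,K}$
does not depend on $v$, so all $t_{v,1}$ with $v\neq v^*$ are equivalent.
\end{proof}

\begin{theorem}\label{thm:counter}
There exists a computable transition system without divergence, of degree $2$ up
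to $\bis$, that is not executable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:two} it remains to show that $T_\infty$ is not executable.
Suppose $T_\infty\bis\lts{\M_e}$. By Lemma~\ref{lem:entry}, an entry is found
and every $Y_j$ is equivalent to some $t_{v,1}$. That state has the trace
$b^{j-1}aa$, so $K<\infty$. By Fact~\ref{fact:collapse}, every $Z_j$ is
equivalent to a stream, so $L<\infty$ and $v^*$ is defined. By
Lemma~\ref{lem:entry} there is a $j\leq n$ with $Y_j\bis t_{v^*,1}$. Write $s_i$
for $s_{v^*,j,i}$.

If $i<i'\leq K$, then $s_i$ has an $a$-successor equivalent to a stream with the
letter $a$ at position $L+i$, and no such state is reached from $s_{i'}$ with
trace $a$. So $s_0,\dots,s_K$ are pairwise inequivalent. Hence neither these
states nor the states $t_{v^*,1},\dots,t_{v^*,j}$ have inert transitions, and the
transitions of their behaviours are the images of their own.

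Consider the image of the path from $Y_j$ to $Z_j$ found in the first phase. It
starts in $[t_{v^*,1}]$, has trace $b^{j-1}aa$, and is shorter than $K$. It
therefore passes through $[s_0],\dots,[s_i]$ for some $i<K$ and then takes the
$a$-transition of $[s_i]$. So $Z_j\bis\str{w_{v^*,j,i}}$. The letter at position
$K$ of this word is $a$ iff $v^*_j=1$. But $v^*_j$ was defined to be $0$ iff the
trace of $Z_j$ of length $K+1$ ends in $a$. This is a contradiction.
\end{proof}

The degree in Theorem~\ref{thm:counter} is the least possible.

\begin{proposition}
Every computable transition system $T$ of degree at most $1$ up to $\bis$ is
executable.
\end{proposition}
\begin{proof}
We define a computable transition system $U$ of branching degree at most $2$. A
state $s$ of $T$ with $\tau$-successors $t_1,\dots,t_n$ gives states
$s^0,\dots,s^n$, with transitions $s^{i-1}\step{\tau}s^i$ and
$s^i\step{\tau}t_i^0$ for $1\leq i\leq n$. If $s$ has observable transitions, we
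choose one, say $s\step{\alpha}t$, and add $s^0\step{\alpha}t^0$. The state
$s^0$ is initial or final iff $s$ is, and the other states are not final.

Put $\Phi(s^i)=[s]$ if $i=0$ or $t_j\bis s$ for some $j\geq i$, and
$\Phi(s^i)=[t_i]$ otherwise. Since $[s]$ has at most one transition, all $t_j$
not equivalent to $s$ have the same behaviour $y$. So the path
$s^0,s^1,\dots,s^j,t_j^0$ is neutral if $s\step{\tau}t_j$ is inert. Otherwise it
has exactly one non-neutral transition, with image $[s]\step{\tau}y$. This gives
condition (i) of Lemma~\ref{lem:map}.

Every state of $U$ has a neutral path to a state of the form $s^0$, and all
observable transitions of $s$ have the same image. With Fact~\ref{fact:beh} and
the paths just described, this gives (ii). These paths also turn a divergence of
$T$ into an infinite neutral path. Conversely, an infinite neutral path visits
states of the form $s^0$ infinitely often, and consecutive visits correspond to
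inert transitions of $T$. So (iii) holds, $U\bis T$, and Theorem~\ref{thm:BLT}
applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For convergent transition systems, executability is determined by three
properties of the behaviour: its branching degree, the computability of its
projections, and its rate of growth. A machine can do without deciding which
transitions are equivalent, and in the worst case this raises its branching
degree from $B$ to exactly $2^{B-1}$.

\paragraph{Simulation with divergence}
If divergence need not be preserved, branching degrees play no role. Building
on~\cite{BBK87}, Phillips~\cite{Phi93} showed how to list the transitions of a
state along an infinite $\tau$-path, and it is deduced in~\cite{BLT13} that all
recursively enumerable transition systems are executable modulo
divergence-insensitive branching bisimilarity. We have used this technique only
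at divergent nodes of frames. At the other nodes it is not available, and
Lemma~\ref{lem:amalg} takes its place. A broader account of executability and
its use in measuring the expressiveness of process calculi is given
in~\cite{Yan18,LY21}.

\paragraph{Lists of programs}
The counting arguments in Lemma~\ref{lem:cover} and Theorem~\ref{thm:opt} are
elementary, and related questions have been studied in recursion theory. Every
branch of a recursively enumerable tree of bounded width is recursive, but not
uniformly so, and Kaufmann and Kummer~\cite{KK96} investigate how long a list of
programs must be for one of them to compute a branch up to finitely many errors.
Bisimilarity asks for more: every entry of the list must be exactly correct, and
every branch must occur.

\paragraph{Beyond convergence}
We have not characterised executability for arbitrary transition systems with
infinite $\tau$-paths. Theorem~\ref{thm:main} and Corollary~\ref{cor:strong}
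give sufficient conditions that allow such paths, and Corollary~\ref{cor:taufin}
settles the computable $\tau$-finite case. Theorem~\ref{thm:counter} restricts
the form that a general characterisation can take. It must involve a condition
that does not follow from computability, absence of divergence and a bound on
the branching degree up to $\bis$ together.

\end{document}
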